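\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\meas}[1]{\liminf_{T\to\infty}\frac{1}{T}\operatorname{meas}\left\{\tau\in [0,T]: #1\right\}}

\begin{document}
\title[A short proof of joint universality]{A short proof of joint universality with rational parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pa\'nkowski's theorem that $\zeta(s+ia\tau)$ and $\zeta(s+ib\tau)$ are jointly universal for non-zero integers $a\ne\pm b$. The denseness lemma is obtained by a direct construction, from Lagrange interpolation, Mergelyan's theorem and a Riesz product. No rearrangement theorem, duality argument or theory of entire functions is needed, and Chebyshev's estimate replaces the prime number theorem. The proof covers any finite number of integer parameters with distinct absolute values, and it does not assume Voronin's theorem.
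\end{abstract}

\maketitle

\section{Introduction}

Let $D=\{s\in\mathbb{C}:\frac12<\Re(s)<1\}$ and let $K\subset D$ be compact with connected complement. By Voronin's universality theorem \cite{V}, the shifts $\zeta(s+i\tau)$ approximate every zero-free analytic function on $K$. Bagchi \cite{B} showed that the Riemann Hypothesis amounts to saying that they also approximate $\zeta(s)$ itself, for a set of $\tau$ of positive lower density. This led Nakamura \cite{N} to ask for which real $d$ the \emph{generalized strong recurrence} property
\begin{equation}\label{eq:rec}
\meas{\max_{s\in K}|\zeta(s+i\tau)-\zeta(s+id\tau)|<\varepsilon}>0
\end{equation}
holds for all such $K$ and all $\varepsilon>0$.

Irrational $d$ were treated in \cite{N,P09}. In that case the numbers $\log p$ and $d\log p$ are linearly independent over $\mathbb{Q}$ once finitely many primes $p$ are removed. For rational $d$ there is a relation at every prime. After a partial result in \cite{NP}, Pa\'nkowski settled this case by proving the following theorem for $A=\{a,b\}$; see \cite[Theorem 1.1]{P16}.

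\begin{theorem}\label{th:main}
Let $A$ be a non-empty finite set of non-zero integers with pairwise distinct absolute values, and let $K\subset D$ be compact with connected complement. For $c\in A$ let $f_c$ be continuous and zero-free on $K$ and analytic in its interior. Then, for all $\varepsilon>0$,
\[
\meas{\max_{c\in A}\max_{s\in K}|\zeta(s+ic\tau)-f_c(s)|<\varepsilon}>0.
\]
\end{theorem}

Our aim is a simpler proof. The statement is not new for larger $A$ either: Pa\'nkowski \cite{P26} has recently proved it even for real parameters, and he reports that Mishou has announced the case of positive integers.

The proofs in \cite{P16} and \cite{P26} both argue by duality in a product of Bergman spaces. The first uses Pecherskii's rearrangement theorem, and has to control the arguments of two Laplace transforms at once. The second is the simplest earlier proof that we know. It avoids the study of arguments by means of a generalized rearrangement theorem and an inequality for trigonometric sums. It still needs the divergence of $\sum_p|G(\log p)|$ for the Laplace transform $G$ of every non-zero functional. Following \cite{KK}, this is deduced from the density of polynomials in the Bergman space, the Phragm\'en--Lindel\"of principle, Markov's inequality and the prime number theorem with an error term. (A weighted argument with Bernstein's inequality removes the need for the error term \cite{P26b}.)

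We use none of these tools, and construct the approximation in three steps.
\begin{enumerate}
\item Lagrange interpolation approximates a single power $x^{-s}$ by a sum $\sum_{p>x}w_pp^{-s}$ with coefficients not much larger than $1/x$.
\item Mergelyan's theorem, in the variable $q^{-s}$, approximates any analytic function by a combination of such powers, and so by a sum $\sum_p w_pp^{-s}$ with small coefficients.
\item Any small numbers $w_{c,p}$, $c\in A$, are the moments $\E\,\omega_p^c$ of one random point $\omega_p$ of the unit circle. So the functions $f_c$ can be treated separately, and one variance estimate controls both the random choice and the tail of the Euler product.
\end{enumerate}
The passage from finite Euler products to $\zeta(s)$ is the classical one, and is included for completeness.

\begin{remark}
Several ideas are borrowed. The conclusion of step (2) is known from the duality method \cite{B}. Proofs of universality without rearrangements go back to Good \cite{Go} and Gonek \cite{Gon}, and Andersson \cite{An} passes directly from Mergelyan's theorem to sums over primes near the line $\Re(s)=1$. Approximating on a disc and on a disjoint compact set at the same time is the standard device for universal Taylor series \cite{Ne}. The measure in step (3) is a Riesz product, used as in Sidon's theorem on lacunary series \cite[Chapters V and VI]{Z}. The orthogonality behind it appears in dual form in \cite[Section 3]{P26}. Rounding of coefficients by a second moment bound is used there and in Bagchi's method \cite[Chapter 6]{L}. Our contribution is the direct proof of Lemmas \ref{lem:power} and \ref{lem:one}, and the way in which Lemma \ref{lem:dense} is deduced from them.
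\end{remark}

As in \cite{P16}, the theorem answers Nakamura's question for non-zero rational $d$.

\begin{cor}
Inequality \eqref{eq:rec} holds for every rational $d\ne0$.
\end{cor}

Indeed, write $|d|=b/a$ with positive integers $a,b$. Apply Theorem \ref{th:main} with $A=\{a\}\cup\{b\}$ and $f_c=1$ on a rectangle that contains $K$ and is symmetric about the real axis. Then rescale $\tau$, and use $\zeta(\overline s)=\overline{\zeta(s)}$ if $d<0$.

\section{Denseness lemma}\label{sec:dense}

In this section $K\subset D$ is a closed rectangle with sides parallel to the axes, $s=\sigma+it$, and $\|h\|=\max_{s\in K}|h(s)|$. Fix $\frac12<\sigma_1<\sigma_2<1$ and $R\geq1$ such that
\[
K\subset U:=\{s:\sigma_1<\sigma<\sigma_2,\ |s|<R\}.
\]
The mean value property on small discs gives a constant $C=C(K,U)$ such that
\begin{equation}\label{eq:sub}
\|h\|^2\leq \frac{C}{\operatorname{area}(U)}\iint_U|h(s)|^2\,d\sigma\,dt\qquad\text{for $h$ analytic on $U$.}
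\end{equation}

About the distribution of primes we need only Chebyshev's estimate: for $X\geq2$ there are $\gg X/\log X$ primes in $[X,2X]$. We also recall Lagrange's interpolation formula. If $\Lambda\subset(u,\infty)$ is a set of $m$ nodes and $F$ is smooth on $[u,\infty)$, then
\begin{equation}\label{eq:lag}
\Big|F(u)-\sum_{\lambda\in\Lambda}\ell_\lambda F(\lambda)\Big|\leq\frac{\sup|F^{(m)}|}{m!}\prod_{\lambda\in\Lambda}(\lambda-u),
\qquad \ell_\lambda=\prod_{\nu\in\Lambda\setminus\{\lambda\}}\frac{\nu-u}{\nu-\lambda}.
\end{equation}
For complex-valued $F$ this follows from the real case, applied to $\Re(e^{i\theta}F)$.

\begin{lemma}\label{lem:power}
Let $0<\beta<1$. For every sufficiently large real $x$ there is a finite sum over primes such that
\[
\Big\|x^{-s}-\sum_{p>x}w_pp^{-s}\Big\|\leq x^{-\beta}\qquad\text{and}\qquad |w_p|\leq x^{-\beta}\ \text{ for all }p.
\]
\end{lemma}

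\begin{proof}
We interpolate $F(v)=e^{-vs}$ at $u=\log x$ from many disjoint sets of nodes $\log p$, and take the average. Put $\eta=(1-\beta)/8$, fix an integer $k\geq 2Re^{1+1/\eta}$, and let
\[
L=\lceil\eta u/k\rceil,\qquad m=kL,\qquad M=\lceil xe^{-L}\rceil .
\]
Then $\eta u\leq m\leq\eta u+k$ and $M\leq x^{1-\eta/k}+1$. By Chebyshev's estimate, for large $x$ each of the intervals
\[
I_j=[u+2j-1,\,u+2j],\qquad 1\leq j\leq L,
\]
contains at least $kM$ numbers $\log p$. In each interval, deal out the first $kM$ of them cyclically, in increasing order, to sets $\Lambda_1,\dots,\Lambda_M$. These sets are disjoint, and each consists of $m$ nodes, $k$ from every interval.

Let $\Lambda$ be one of them and let $s\in K$. Since $|F^{(m)}|\leq R^m$ and $m!\geq(m/e)^m$, the error in \eqref{eq:lag} is at most
\[
\frac{(2RL)^m}{m!}\leq\Big(\frac{2eR}{k}\Big)^m\leq e^{-m/\eta}\leq\frac1x .
\]
Two nodes of $\Lambda$ in the same interval come from primes below $xe^{2L}$ that differ by at least $M$, so the nodes differ by at least $M/(xe^{2L})\geq e^{-3L}$. Nodes in different intervals $I_i$, $I_j$ differ by at least $|i-j|$. Hence, for $\lambda\in\Lambda\cap I_j$,
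\[
|\ell_\lambda|\leq\big(2Le^{3L}\big)^{k-1}\Big(\prod_{i\ne j}\frac{2i}{|i-j|}\Big)^k
\leq e^{4m}\bigg(2^{L-1}\binom Lj\bigg)^k\leq e^{6m}.
\]
Now average the $M$ interpolation formulas. The error is still at most $1/x$. Each prime occurs in at most one formula, so for large $x$ its coefficient has modulus at most
\[
e^{6m}/M\leq e^{7m}/x\leq e^{7k}x^{7\eta-1}\leq x^{-\beta}.\qedhere
\]
\end{proof}

To pass from powers to arbitrary functions we use polynomial approximation; see \cite[Chapter III]{G}.

\begin{thm}[Mergelyan]\label{th:mer}
On a compact subset of $\mathbb{C}$ with connected complement, every continuous function that is analytic in the interior is a uniform limit of polynomials.
\end{thm}

\begin{lemma}\label{lem:one}
Let $g$ be analytic on $D$ and let $y,\varepsilon>0$. There is a finite sum over primes such that
\[
\Big\|g(s)-\sum_{p>y}w_pp^{-s}\Big\|<\varepsilon\qquad\text{and}\qquad|w_p|<\varepsilon\ \text{ for all }p.
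\]
\end{lemma}

\begin{proof}
Fix $\beta\in(\sigma_2,1)$. Increasing $y$, we may assume that $y\geq1$ and that Lemma \ref{lem:power} applies to all $x\geq y$. Let $q=e^{1/R}$. The map $z=q^{-s}$ takes $K$ conformally onto an annular sector $S$ on which $|\arg z|<1$ and $|z|>q^{-\sigma_2}$. So $S$ is disjoint from the disc $\Delta=\{|z|\leq q^{-\sigma_2}\}$, and $S\cup\Delta$ has connected complement.

Let $\delta>0$. By Theorem \ref{th:mer}, some polynomial $\sum_n b_nz^n$ is within $\delta$ of $y^sg(s)$ on $S$ and within $\delta$ of $0$ on $\Delta$. The first property, and Cauchy's estimate on $\Delta$, give
\[
\Big\|g(s)-\sum_n b_n(yq^n)^{-s}\Big\|\leq\delta,\qquad |b_n|\leq\delta q^{\sigma_2n}.
\]
Replace each $(yq^n)^{-s}$ by the sum over primes from Lemma \ref{lem:power}. The additional error, and the modulus of the total coefficient of any $p^{-s}$, are both at most
\[
\sum_n|b_n|(yq^n)^{-\beta}\leq\frac{\delta}{1-q^{\sigma_2-\beta}}.
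\]
It remains to take $\delta$ small.
\end{proof}

Let $\T$ be the unit circle, and let $\mu$ denote the Haar probability measure on $\T$ or on a power of $\T$. For $\omega=(\omega_p)_{p\leq N}\in\T^{\pi(N)}$ and $c\in\mathbb{Z}$ write $\omega^c=(\omega_p^c)_{p\leq N}$ and
\[
\zeta_N(s,\omega)=\prod_{p\leq N}(1-\omega_pp^{-s})^{-1},\qquad \zeta_N(s)=\prod_{p\leq N}(1-p^{-s})^{-1}.
\]
By $\log\zeta_N$ we mean the sum of the principal logarithms of the factors. We prove the denseness lemma directly in the form in which it is used, with a lower bound for the measure that is uniform in $N$.

\begin{lemma}\label{lem:dense}
Let $A$ be as in Theorem \ref{th:main}, let $g_c$, $c\in A$, be analytic on $D$, and let $\delta>0$. There is $\kappa>0$ such that, for all sufficiently large $N$, the open set
\[
\Omega_N=\Big\{\omega\in\T^{\pi(N)}:\max_{c\in A}\|\log\zeta_N(s,\omega^c)-g_c(s)\|<3\delta\Big\}
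\]
satisfies $\mu(\Omega_N)\geq\kappa$.
\end{lemma}

\begin{proof}
Fix $y\geq2$ so large that $r=\sum_{p>y}p^{-2\sigma_1}$ satisfies $2r\leq\delta$ and $C|A|r\leq\delta^2/2$. Apply Lemma \ref{lem:one} to each function $g_c(s)-\log\zeta_y(s)$ separately. This gives $x>y$ and numbers $w_{c,p}$, with $|w_{c,p}|\leq1/(2|A|)$ and $w_{c,p}=0$ for $p>x$, such that
\begin{equation}\label{eq:mean}
\Big\|\log\zeta_y(s,\omega^c)+\sum_{p>y}w_{c,p}p^{-s}-g_c(s)\Big\|<\delta\qquad(c\in A)
\end{equation}
when $\omega_p=1$ for all $p\leq y$. By continuity there is an open arc $J\ni1$ such that \eqref{eq:mean} holds whenever $\omega_p\in J$ for all $p\leq y$.

Let $N\geq x$, and choose the $\omega_p$, $p\leq N$, independently at random. For $p\leq y$ let $\omega_p$ be uniform on $J$. For $p>y$ let it have the density
\[
\rho_p(z)=1+\sum_{c\in A}\big(w_{c,p}z^{-c}+\overline{w_{c,p}}\,z^{c}\big),\qquad z\in\T,
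\]
with respect to $\mu$. The bound on $w_{c,p}$ gives $0\leq\rho_p\leq2$. By the hypothesis on $A$, the exponents $0$ and $\pm c$, $c\in A$, are all distinct. Therefore $\rho_p$ has integral $1$, and
\[
\E\,\omega_p^c=\int_\T z^c\rho_p(z)\,d\mu(z)=w_{c,p}\qquad(c\in A).
\]
So the terms of
\[
X_c(s)=\sum_{y<p\leq N}(\omega_p^c-w_{c,p})p^{-s}
\]
are independent, with mean $0$ and variance at most $p^{-2\sigma}$. Thus $\E|X_c(s)|^2\leq r$ on $U$, and \eqref{eq:sub} yields $\E\sum_{c}\|X_c\|^2\leq C|A|r\leq\delta^2/2$. Hence, with probability at least $\frac12$, we have $\|X_c\|<\delta$ for all $c\in A$.

Since $|\log(1-v)+v|\leq2|v|^2$ for $|v|\leq2^{-1/2}$, we always have
\[
\Big\|\log\zeta_N(s,\omega^c)-\log\zeta_y(s,\omega^c)-\sum_{y<p\leq N}\omega_p^cp^{-s}\Big\|\leq2r\leq\delta .
\]
Adding this to \eqref{eq:mean} and to $\|X_c\|<\delta$, we see that $\omega\in\Omega_N$ with probability at least $\frac12$. Finally, $\rho_p=1$ for $p>x$, so the density of $\omega$ with respect to $\mu$ is at most $B=\mu(J)^{-\pi(y)}2^{\pi(x)}$. This number does not depend on $N$, and $\mu(\Omega_N)\geq1/(2B)$.
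\end{proof}

\section{Proof of Theorem \ref{th:main}}

Two classical facts carry Lemma \ref{lem:dense} over to the zeta function. The first rests on the linear independence of the numbers $\log p$ over $\mathbb{Q}$.

\begin{thm}[Kronecker--Weyl]\label{th:kw}
For every $N\geq2$ and every open set $\Omega\subset\T^{\pi(N)}$,
\[
\meas{(p^{-i\tau})_{p\leq N}\in\Omega}\geq\mu(\Omega).
\]
\end{thm}

\begin{proof}
For boxes see \cite[Theorem A.8.1]{KV}. An open set is exhausted from within by finite disjoint unions of boxes.
\end{proof}

The second is the mean-square approximation of $\zeta(s)$ by its partial Euler products, which goes back to Bohr \cite{Bo}.

\begin{lemma}\label{lem:bohr}
For a rectangle $K$ as in Section \ref{sec:dense} and an integer $c\ne0$,
\[
\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\|\zeta(s+ic\tau)-\zeta_N(s+ic\tau)\|^2\,d\tau=0.
\]
\end{lemma}

\begin{proof}
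Uniformly for $\sigma_1\leq\sigma\leq\sigma_2$ and $|t|\leq T$ we have, by \cite[Theorem 4.11]{T},
\[
\zeta(s)=\sum_{n\leq T}n^{-s}+O\Big(\frac{T^{1-\sigma_1}}{1+|t|}\Big).
\]
The Dirichlet series of $\zeta_N(s)$ converges absolutely for $\sigma>0$. So, for fixed $N$, the difference $\zeta(s)-\zeta_N(s)$ is the sum of $n^{-s}$ over those $n\leq T$ that have a prime factor greater than $N$, plus an error whose mean square over $|t|\leq T$ tends to $0$ uniformly in $\sigma$. The mean value theorem $\int_{-T}^T|\sum_{n\leq T}a_nn^{-it}|^2dt\ll T\sum_{n\leq T}|a_n|^2$ (see \cite{MV}) now gives
\[
\limsup_{T\to\infty}\sup_{\sigma_1\leq\sigma\leq\sigma_2}\frac1T\int_{-T}^T|\zeta(s)-\zeta_N(s)|^2\,dt\ll\sum_{n>N}n^{-2\sigma_1},
\]
with an absolute implied constant. The lemma follows from \eqref{eq:sub}, Fubini's theorem, and this bound with $|c|T+R$ in place of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
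By Theorem \ref{th:mer}, each $f_c$ is a uniform limit on $K$ of polynomials with no zeros on $K$. Such a polynomial has an analytic logarithm near $K$, because each of its zeros can be joined to infinity outside $K$. Applying Theorem \ref{th:mer} to this logarithm, we reduce to the case $f_c=e^{g_c}$ with polynomials $g_c$. We may then enlarge $K$ to a rectangle as in Section \ref{sec:dense}.

Choose $\delta>0$ with $(e^{3\delta}-1)\|f_c\|<\varepsilon/2$ for all $c\in A$, and take $\kappa$ and $\Omega_N$ from Lemma \ref{lem:dense}. For $\omega=(p^{-i\tau})_{p\leq N}$ we have $\zeta_N(s,\omega^c)=\zeta_N(s+ic\tau)$. So by Theorem \ref{th:kw}, for every large $N$, the set of $\tau\geq0$ with
\[
\max_{c\in A}\|\zeta_N(s+ic\tau)-f_c(s)\|<\varepsilon/2
\]
has lower density at least $\kappa$. Since $\kappa$ does not depend on $N$, Lemma \ref{lem:bohr} allows us to fix $N$ so large that the set of $\tau\geq0$ with
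\[
\max_{c\in A}\|\zeta(s+ic\tau)-\zeta_N(s+ic\tau)\|\geq\varepsilon/2
\]
has upper density at most $\kappa/2$. Removing the second set from the first leaves a set of lower density at least $\kappa/2$, on which $\|\zeta(s+ic\tau)-f_c(s)\|<\varepsilon$ for all $c\in A$.
\end{proof}

\end{document}
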